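\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bp}{{\bf P}}
\newcommand{\be}{{\bf E}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\diamondsuit$\bigskip}

\begin{document}

\title{\bf Optimal prediction of the density\\ of a branching Wiener process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A supercritical branching Wiener process in $\R^d$ is observed at time $T$
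inside a window. We determine how accurately its density elsewhere, or later,
can be predicted. For an arbitrary window, an optimal error that lies above the
shot noise is given, up to a power of $T$, by a deterministic extremal problem,
and a linear predictor attains it. For balls of radius $o(T)$ we find the exact
exponent, in terms of the pluricomplex Green function of the complex-temperature
phase diagram. In particular, a unit ball reveals the coefficients of the
R\'ev\'esz--Rosen--Shi expansion with error
$m^{-(1/4+o(1))T\log\log T/\log T}$, and no method does better.
\end{abstract}

\section{Introduction}

We work with the following particle system in $\R^d$, $d\ge1$:
\begin{itemize}
\item[(i)] at time $0$ a single particle sits at the origin;
\item[(ii)] every particle lives for one unit of time, during which it moves as
a standard Wiener process;
\item[(iii)] at the place where it dies it leaves a random number of children,
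distributed as a variable $Y$ with $1<m=\be Y<\infty$ and
$0<\mathrm{Var}\,Y<\infty$;
\item[(iv)] all motions and all numbers of children are independent.
\end{itemize}
Let $\psi(A,t)$ be the number of particles in $A$ at the integer time $t$, just
after the branching, and let $\psi_t(f)$ be the sum of $f$ over the positions of
all particles. Write $\mathcal S$ for the event of survival, and put
\[
\beta=\log m,\qquad v_*=\sqrt{2\beta},\qquad
p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t},\qquad \rho_t=m^tp_t .
\]
Thus $\rho_t$ is the mean density and $v_*$ is the speed of the front. For
$\theta\in\R^d$ with $|\theta|<v_*$, the martingale
\[
W_t(\theta)=m^{-t}\int e^{\theta\cdot x-t|\theta|^2/2}\,\psi(dx,t)
\]
and its derivatives $\partial_\theta^\alpha W_t(\theta)$, $\alpha\in\mathbb Z_+^d$,
converge (Biggins \cite{biggins}). Call the limits $W(\theta)$ and
$N_\alpha(\theta)$, and let $N_\alpha=N_\alpha(0)$. Extending a result of Chen
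\cite{chen}, R\'ev\'esz, Rosen and Shi \cite{rrs} obtained

\medskip\noindent{\bf Theorem A.} {\it For every bounded Borel set $A$ and every
$k\ge1$, almost surely,}
\[
(2\pi T)^{d/2}\frac{\psi(A,T)}{m^T}
=\sum_{|\alpha|\le k}\frac{(-2T)^{-|\alpha|}}{\alpha!}
\sum_{\gamma\le2\alpha}\binom{2\alpha}{\gamma}N_{2\alpha-\gamma}
\int_A(-x)^\gamma dx+o(T^{-k}).
\]

\medskip
Related expansions are proved in \cite{gaoliu,gk,hrs}. The use proposed for
Theorem A in \cite{rrs} is prediction (see also \cite{revesz}). From the counts
in finitely many bounded sets at time $T$ one solves for the first coefficients,
and so obtains later counts with an error below any prescribed power of $1/T$.

This leaves open how much an observation really contains. What is the best
possible accuracy? What does a bounded window say about the density at a
distance of order $T$? Can a nonlinear method beat a linear one? Expansions give
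only upper bounds for the error, and we know of no matching lower bound. The
purpose of this paper is to answer these questions. We need some definitions.

A {\it window} is a Borel set $A_T$. A {\it predictor} $\hat\xi$ is a measurable
function of the restriction of $\psi(\cdot,T)$ to $A_T$. It is {\it linear} if
it equals $\psi_T(\varphi)$ plus a constant, with $\varphi$ deterministic and
vanishing off $A_T$. A random variable $\xi$, which may depend on $T$, has
{\it prediction exponent} $I_T$ if, for every $\eps>0$,
\begin{itemize}
\item some linear predictors satisfy $\be|\xi-\hat\xi|\le e^{-(1-\eps)I_T}$ for
all large $T$;
\item every sequence of predictors satisfies
$\bp(|\xi-\hat\xi|\le e^{-(1+\eps)I_T}\mid\mathcal S)\to0$.
\end{itemize}
Fix a bounded Borel set $B$ of positive measure. The relative density at
velocity $\theta$ and time $T'$ is
\[
D(\theta,T')=\frac{\psi(B+\theta T',T')}{\be\,\psi(B+\theta T',T')}.
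\]
Finally, let
\[
b(r)=\begin{cases}\sqrt{\beta-r^2},&0\le r\le v_*/2,\\
v_*-r,&v_*/2\le r\le v_*,\end{cases}
\]
\[
\cD=\{z\in\C^d:\ |\re z|<v_*,\ |\im z|<b(|\re z|)\}.
\]
The bounded convex domain $\cD$ is the high-temperature phase of Derrida, Evans
and Speer \cite{des}, and the domain in which Biggins \cite{biggins} proved that
$W_t$ converges for complex parameters. With $\mathbb D$ the unit disc, its
pluricomplex Green function is
\[
G(a,\theta)=-\log\max\{|\Phi(\theta)|:\ \Phi:\cD\to\mathbb D
\text{ holomorphic},\ \Phi(a)=0\}.
\]
Our main result is the following.

\begin{theorem}\label{t:main}
Let $a,\theta\in\R^d$ with $|a|,|\theta|<v_*$. Let the window $A_T$ be the ball
with centre $aT$ and radius $R_T$, where $1\le R_T=o(T)$, and put
\[
L=\log\frac T{R_T},\qquad K=\Big(\beta-\frac{|a|^2}2\Big)\frac T{2L}.
\]
{\rm(i)} If $\theta\ne a$, then $W(\theta)$, and $D(\theta,T')$ for any
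$T'=T'(T)\ge T$, have prediction exponent $G(a,\theta)\,K$.

\noindent{\rm(ii)} Each $N_\alpha(a)$, and $D(a,T')$ for any $T'=T'(T)\ge2T$,
have prediction exponent $\frac12K\log L$.
\end{theorem}

\begin{remark}{\rm
For the unit ball at the origin, the optimal errors are
\[
m^{-(\frac14+o(1))\frac{T\log\log T}{\log T}}\ \text{ for }N_\alpha,
\qquad
m^{-(\frac12+o(1))G(0,\theta)\frac{T}{\log T}}\ \text{ for }D(\theta,T').
\]
Here $G(0,\theta)$ is the classical Green function, with pole $0$ and at the
point $|\theta|$, of the planar domain obtained for $d=1$, since that domain is a
holomorphic retract of $\cD$. So the errors do not depend on the dimension, and
depend on $Y$ only through $m$. One unit ball determines the relative density at
every speed below $v_*$ with an error smaller than all powers of $1/T$. On the
other hand, no ball of radius $o(T)$ gives the exponential accuracy of a full
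observation. The straight part of $\partial\cD$ comes from the particles at the
front, which thus enter the exponent although they are never observed.}
\end{remark}

Theorem \ref{t:main} rests on a result for arbitrary windows. Put
\[
Mf=\rho_1*f,\qquad \nu_t=\min(\rho_t,\sqrt{\rho_t}),\qquad
[g]=\Big(\int g^2\rho_T\Big)^{1/2}.
\]
The function $\nu_t$ measures the noise created at time $t$, and $[g]$ bounds
the order of the shot noise in $\psi_T(g)$. Let $\cM_T$ be the set of all real
functions
\begin{equation}\label{e:M}
\mu=\sum_{t=1}^{T-1}M^{T-t}\sigma_t\qquad\text{with }|\sigma_t|\le\nu_t,
\end{equation}
and define
\[
\cE_T(A,g)=\sup\Big\{\int g\mu:\ \mu\in\cM_T,\ \int_A\frac{\mu^2}{\rho_T}\le1\Big\}.
\]

\begin{theorem}\label{t:general}
There are constants $C$ and $\kappa$, depending only on $d$ and the law of $Y$,
with the following properties. Let $A=A_T$ be any windows, and let $g=g_T$
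satisfy $0<[g]<\infty$.

\noindent{\rm(i)} Some linear predictor satisfies
$\be|\psi_T(g)-\hat\xi|\le C(\cE_T(A,g)+[g])$.

\noindent{\rm(ii)} If $[g]\le T^{-\kappa}\cE_T(A,g)$ for all large $T$, then
every sequence of predictors satisfies
\[
\bp\big(|\psi_T(g)-\hat\xi|\le T^{-\kappa}\cE_T(A,g)\ \big|\ \mathcal S\big)\to0 .
\]
\end{theorem}

For Gaussian noise, the principle that a modulus of continuity governs the
estimation of a linear functional, and that linear rules are nearly optimal, is
classical; see Donoho \cite{donoho}. Here the noise depends on the state and is
far from Gaussian at the front. The main step is a coupling in total variation
(Proposition \ref{p:coupling}) which shows that the perturbations \eqref{e:M},
reduced by a power of $T$, cannot be detected. It uses the extraction of
Bernoulli parts \cite{mcdonald}. Bounds for the extrapolation of analytic
functions from noisy data are also classical; see \cite{dt} and the references
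there. We do not evaluate $\cE_T$ for windows of radius proportional to $T$, and
we do not treat observations made at several times.

In Section \ref{s:proof} we deduce Theorem \ref{t:main} from Theorem
\ref{t:general}. The latter is proved in Section \ref{s:general}, which uses
only Lemma \ref{l:increments} from Section \ref{s:proof}.

\section{The proof}\label{s:proof}

The positive constants $c,C$ may depend on all fixed parameters, but not on $T$
or $T'$. We write $Z$ for a standard Gaussian vector in $\R^d$, and
$z\cdot w=\sum z_iw_i$ also for complex vectors. Direct computation gives, for
$x\in\R^d$ with $|x|\le v_*$,
\begin{align}
\max_{0\le\lambda\le1}\Big(\lambda\beta-\frac{\lambda|x|^2}{2-\lambda}\Big)
&=b(|x|)^2,\label{e:b1}\\
\max_{|v|\le v_*}\Big(v\cdot x-\frac{|v|^2}4\Big)
&=\frac{\beta+|x|^2-b(|x|)^2}2.\label{e:b2}
\end{align}
The maximum in \eqref{e:b2} is attained at the projection of $2x$ onto the ball
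$|v|\le v_*$.

We begin with the deterministic part. The {\it profile} of $\mu\in\cM_T$ is
\[
F(\zeta)=\frac{\mu(T\zeta)}{\rho_T(T\zeta)}=\sum_{t=1}^{T-1}F^{(t)}(\zeta),
\]
where $F^{(t)}$ is the contribution of $\sigma_t$. The first two lemmas say that
profiles are, roughly, the bounded holomorphic functions on $\cD$.

\begin{lemma}\label{l:kernel}
Each $F^{(t)}$ is entire. With $u=1-t/T$, for $z\in\C^d$ and $0\le\lambda\le1$,
\begin{equation}\label{e:k1}
|F^{(t)}(z)|\le CT^{d/4}\exp\Big\{\frac t2\Big(\frac{|\im z|^2}u-\lambda\beta
+\frac{\lambda|\re z|^2}{2-\lambda u}\Big)\Big\}.
\end{equation}
In particular, if $|\re z|<v_*$,
\begin{equation}\label{e:k2}
|F^{(t)}(z)|\le CT^{d/4}\exp\Big\{\frac t2\Big(\frac{|\im z|^2}u
-b(|\re z|)^2\Big)\Big\}.
\end{equation}
\end{lemma}

\noindent{\it Proof.} Since
$\rho_t(y)\rho_{T-t}(T\zeta-y)=\rho_T(T\zeta)\,p_{tu}(y-t\zeta)$, we have
\[
F^{(t)}(z)=\int\frac{\sigma_t(y)}{\rho_t(y)}\,p_{tu}(y-tz)\,dy,
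\]
which is entire. Now $|p_{tu}(y-tz)|=e^{t|\im z|^2/2u}p_{tu}(y-t\,\re z)$, and
\[
|\sigma_t(y)|/\rho_t(y)\le\rho_t(y)^{-\lambda/2}
\le CT^{d/4}e^{-\lambda\beta t/2+\lambda|y|^2/4t}.
\]
A Gaussian integration gives \eqref{e:k1}, and \eqref{e:k2} follows by
\eqref{e:b1}.\done

We quote two results of complex analysis.

\begin{fact}\label{f:leray}
{\rm(Cauchy--Fantappi\`e formula; \cite{range}, Chapter IV.)} Let
$\Omega\subset\C^d$ be a bounded domain with smooth boundary, let $f$ be
holomorphic near $\overline\Omega$, and let $\zeta\in\Omega$. If
$S:\partial\Omega\to\C^d$ is smooth and $S(w)\cdot(w-\zeta)\ne0$ on
$\partial\Omega$, then
\[
f(\zeta)=c_d\int_{\partial\Omega}f(w)\,
\frac{\sum_j(-1)^{j-1}S_j\bigwedge_{k\ne j}dS_k\wedge dw_1\wedge\dots\wedge dw_d}
{(S(w)\cdot(w-\zeta))^d},
\]
where the complex constant $c_d$ depends only on $d$.
\end{fact}

\begin{fact}\label{f:lempert}
{\rm(Lempert \cite{lempert}; see \cite{jp} for general convex domains.)} Since
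$\cD$ is bounded and convex, $e^{-G(a,\theta)}$ is the infimum of those
$\lambda\in(0,1)$ for which some holomorphic $\Theta:\mathbb D\to\cD$ has
$\Theta(0)=a$ and $\Theta(\lambda)=\theta$.
\end{fact}

\begin{lemma}\label{l:realize}
Let $\mathcal C$ be a compact subset of $\{x\in\R^d:|x|<v_*\}$, and let $T$ be
large. For every holomorphic $f:\cD\to\mathbb D$ that is real at real points,
there is $\mu\in\cM_T$ whose profile satisfies $|T^{2d}F-f|\le e^{-\beta T}$ on
$\mathcal C$.
\end{lemma}

\noindent{\it Proof.} Take a smooth convex domain $\Omega$ with
$(1-1/T)\cD\subset\Omega$ and $\overline\Omega\subset\cD$. By convexity the area
of $\partial\Omega$ is bounded. Let $v=v(w)$ be the projection of $2\,\re w$
onto the ball $|v|\le v_*$, mollified at scale $1/T$. It takes values in this
ball, and its derivative is bounded uniformly in $T$. Put
$e_v(z)=v\cdot z-z\cdot z/2$. By \eqref{e:b2}, for $w\in\partial\Omega$ and
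$\zeta\in\mathcal C$,
\begin{equation}\label{e:support}
\re e_v(w)=\frac\beta2+\frac{|v|^2}4+O\Big(\frac1T\Big),\qquad
e_v(\zeta)\le\frac\beta2+\frac{|v|^2}4-\frac{b(|\zeta|)^2}2 .
\end{equation}
Apply Fact \ref{f:leray} with $S(w)=v(w)-(\zeta+w)/2$. Then
$S\cdot(w-\zeta)=e_v(w)-e_v(\zeta)$, which has real part at least $c$. The forms
$dS_k$ do not depend on $\zeta$, so the numerator is affine in $\zeta$. Hence
\[
f(\zeta)=\int_{\partial\Omega}\int_0^\infty\tau^{d-1}
\big(q_0(w)+q(w)\cdot\zeta\big)\,e^{\tau(e_v(\zeta)-e_v(w))}\,d\tau\,
\mathrm{area}(dw),
\]
with $|q_0|,|q|\le C$. If $C_1$ is large, the part $\tau>C_1T$ contributes at
most $e^{-\beta T}$. We show that the rest is $T^{2d}$ times a profile.

Fix $w$ and $\tau\le C_1T$, and put
\[
s=\frac{\tau T}{T+\tau},\qquad y=sv,\qquad H=e^{s(\beta-|v|^2/2)}\ge1 .
\]
Then
\[
e^{\tau e_v(\zeta)}=\Big(1-\frac sT\Big)^{d/2}m^se^{|v|^2(\tau-s)/2}\,
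\frac{\rho_{T-s}(T\zeta-y)}{\rho_T(T\zeta)}.
\]
By \eqref{e:support}, since $\tau\ge s$ and $|v|^2\le2\beta$,
\[
m^se^{|v|^2(\tau-s)/2}\,|e^{-\tau e_v(w)}|
\le CH^{1/2}e^{-(\tau-s)(\beta-|v|^2/2)/2}\le CH^{1/2}.
\]
Let $t=\lceil s\rceil+1$, so that $1\le t-s<2$ and $t\le T-1$. The operator
$M^{T-t}$ maps $\rho_{t-s}(x-y)$ to $\rho_{T-s}(x-y)$, and it maps
$(x-y)\rho_{t-s}(x-y)$ to $\frac{t-s}{T-s}(x-y)\rho_{T-s}(x-y)$. Writing
$\zeta=y/T+(T\zeta-y)/T$, we see that the integrand is the profile produced by a
source at time $t$ of modulus at most $CT^{d-1}H^{1/2}k(x)$, where
\[
k(x)=(1+|x-y|)\,\rho_{t-s}(x-y)\le C .
\]
Moreover,
\[
H\rho_{t-s}(x-y)=\Big(\frac t{t-s}\Big)^{d/2}
\exp\Big\{-\frac{s|x-tv|^2}{2t(t-s)}\Big\}\rho_t(x).
\]
As $|x-y|\le|x-tv|+C$, this gives $Hk\le CT^d(1+s^{-1/2})\rho_t$. Since
$H^{1/2}k$ is bounded both by $Hk$ and by $C(Hk)^{1/2}$, we get
$H^{1/2}k\le CT^d(1+s^{-1/2})\nu_t$.

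Now integrate over $w$ and over $s\in(t-2,t-1]$, using $d\tau\le C\,ds$. The
total source at time $t$ is bounded by $CT^{2d-1}\nu_t\le T^{2d}\nu_t$. It
remains to divide by $T^{2d}$ and take real parts.\done

From now on $A_T$, $L$ and $K$ are as in Theorem \ref{t:main}, and
\[
\ell=R_T/T=e^{-L},\qquad\gamma=\beta-|a|^2/2 .
\]
Note that $KL=\gamma T/2$, that $\log T=o(K)$ and $K\log L=o(T)$, and that
$\rho_T=e^{\gamma T+o(T)}$ uniformly on $A_T$. We call $\mu\in\cM_T$
{\it hidden} if $\int_{A_T}\mu^2/\rho_T\le1$. The next lemma shows that a hidden
profile behaves as if it had a zero of order $K$ at $a$.

\begin{lemma}\label{l:zero}
Let $0<\eps<1$ and $n=\lceil(1-\eps)K\rceil$. For every sufficiently small
$\delta>0$ there are $r,c,C>0$ such that, for large $T$ and every hidden $\mu$,
the function $F_1=\sum_{t\le\delta T}F^{(t)}$ satisfies
\[
|F_1(z)|\le T^C\big(C(|z-a|+\ell)\big)^n+e^{-cT},\qquad z\in\C^d,\ |z-a|\le r.
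\]
\end{lemma}

\noindent{\it Proof.} Write $F=F_1+F_2+F_3$, where $F_3$ collects the times
$t>(1-\delta)T$. Let $\mathcal B$ be the real ball $|\zeta-a|\le\ell$. Since
$\mu$ is hidden, the root mean square of $F$ over $\mathcal B$ is at most
$e^{-\gamma T/2+o(T)}$. By \eqref{e:k1} with $\lambda=1$ and $u\le\delta$, we
have $|F_3|\le e^{-(1-\eps/2)\gamma T/2}$ on $\mathcal B$ if $\delta$ is small.
So the root mean square of $F_1+F_2$ over $\mathcal B$ is at most $\ell^n$.

By \eqref{e:k2}, if $r$ is small, then $|F_1+F_2|\le T^C$ and $|F_2|\le e^{-cT}$
on the complex ball $|z-a|\le2r$. Let $P$ be the Taylor polynomial of $F_1+F_2$
at $a$, of degree $n-1$. Cauchy's inequalities give
\[
|F_1+F_2-P|\le T^C(|z-a|/r)^n\qquad\text{for }|z-a|\le r .
\]
Hence the root mean square of $P$ over $\mathcal B$ is at most $T^C(C\ell)^n$.
Expanding $P$ in products of Legendre polynomials on a cube inscribed in
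$\mathcal B$, we see that $|P(z)|$ is at most $C^n(1+|z-a|/\ell)^n$ times this
root mean square. The lemma follows.\done

We now pass to the particles. For $t\ge1$ let
$\Delta_t(k)=\psi_t(k)-\psi_{t-1}(Mk)$.

\begin{lemma}\label{l:increments}
If $\int|k|\rho_t<\infty$, then
\begin{equation}\label{e:inc}
\be|\Delta_t(k)|\le C\min\Big\{\int|k|\rho_t,\ \Big(\int k^2\rho_t\Big)^{1/2}\Big\}.
\end{equation}
If $[h]<\infty$, then
\begin{equation}\label{e:linear}
\be\Big|\psi_T(h)-\int h\rho_T\Big|\le C\Big(\sup_{\mu\in\cM_T}\int h\mu+[h]\Big).
\end{equation}
\end{lemma}

\noindent{\it Proof.} Given the past, $\Delta_t(k)$ is a sum, over the particles
$x$ present at time $t-1$, of independent centred variables distributed as
$Yk(x+Z)-Mk(x)$. Taking first and second moments gives \eqref{e:inc}.

For $k=\rho_1(y-\cdot)$, which is bounded, \eqref{e:inc} gives
$\be|\Delta_t(k)|\le C\nu_{t+1}(y)$. By linearity,
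$\be|\Delta_t(Mk)|\le C\int|k|\nu_{t+1}$ for general $k$. Now
\[
\psi_T(h)-\int h\rho_T=\sum_{t=1}^T\Delta_t(M^{T-t}h).
\]
The terms with $t\le T-2$ contribute at most
\[
C\sum_{t=1}^{T-1}\int\nu_t|M^{T-t}h|=C\sup_{\mu\in\cM_T}\int h\mu .
\]
The last two contribute at most $C[h]$, by \eqref{e:inc} and Jensen's
inequality.\done

Each target $\xi$ in Theorem \ref{t:main} is the terminal value or the limit of
a martingale $\psi_t(w_t/\rho_t)$. For $\xi=N_\alpha(\theta)$, which includes
$W(\theta)$, we have $w_t(x)=\partial_\theta^\alpha p_t(x-\theta t)$. For
$\xi=D(\theta,T')$, the function $w_t$, $t\le T'$, is the density at time $t$ of
a Wiener process conditioned to be in $B+\theta T'$ at time $T'$. In part (ii)
of the theorem we set $\theta=a$. Fix $\eta>0$ with $|\theta|+\eta<v_*$, and let
\[
U=\{\zeta\in\R^d:|\zeta-\theta|\le\eta\},\qquad g=1_{TU}\,w_T/\rho_T .
\]

\begin{lemma}\label{l:target}
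We have $\be|\xi-\psi_T(g)|+[g]\le Ce^{-cT}$.
\end{lemma}

\noindent{\it Proof.} In all cases $|w_t|\le Ct^C$ and
$\int_{(tU)^c}|w_t|\le Ce^{-ct}$, while $\rho_t\ge ce^{ct}$ on $tU$. Hence
$\int_{tU}w_t^2/\rho_t\le Ce^{-ct}$. Use the second bound in \eqref{e:inc} on
$tU$ and the first on its complement. This gives
$\be|\Delta_t(w_t/\rho_t)|\le Ce^{-ct}$. Sum over $t>T$, and note that
$\be|\psi_T(w_T/\rho_T-g)|\le\int_{(TU)^c}|w_T|$.\done

\noindent{\it Proof of Theorem \ref{t:main}.} Let $I_T$ be the asserted exponent
and $\cE=\cE_T(A_T,g)$. Since $\log T=o(I_T)$ and $I_T=o(T)$, Theorem
\ref{t:general} and Lemma \ref{l:target} reduce the proof to showing that, for
every small $\eps>0$ and a suitable $\eta$,
\begin{equation}\label{e:goal}
e^{-(1+C\eps)I_T}\le\cE\le e^{-(1-C\eps)I_T}\qquad\text{for large }T,
\end{equation}
with $C$ independent of $\eps$.

Let $\pi$ be the image of $w_T(x)dx$ under $x\mapsto x/T$, so that
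$\int g\mu=\int_UF\,d\pi$. For $\xi=N_\alpha(\theta)$ we have
\[
\int f\,d\pi=\be\,\partial^\alpha f(\theta+Z/\sqrt T).
\]
For $\xi=D(\theta,T')$, the measure $\pi$ is a mixture of Gaussian laws with
means $\theta+O(1/T)$ and covariance $(1/T-1/T')$ times the identity.

\medskip\noindent{\it Upper bound in \eqref{e:goal}.} Let $\mu$ be hidden, and
take $n$ and $F_1$ as in Lemma \ref{l:zero}. By \eqref{e:k2},
$|F-F_1|\le e^{-cT}$ on $U$.

In case (ii) take $\eta\le r$. On $U$ the measure $|\pi|$ is at most $T^C$ times
a mixture of Gaussian laws with means $a+O(1/T)$ and variances at most $1/T$.
Since $\be|Z|^n\le(Cn)^{n/2}$ and $\ell\le\sqrt{K/T}$ for large $T$,
\[
\int_U|F|\,d|\pi|\le T^C\big(C\sqrt{K/T}\big)^n+Ce^{-cT}
=\exp\Big\{-\frac n2\log L+O(K)\Big\}.
\]
This is the required bound, because $L\to\infty$.

In case (i), Fact \ref{f:lempert} and a dilation provide a map $\Theta$ into
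$\cD$, holomorphic near $\overline{\mathbb D}$, with $\Theta(0)=a$,
$\Theta(\lambda)=\theta$ and $-\log\lambda\ge(1-\eps)G(a,\theta)$. For
$\zeta\in U$ put
\[
\Theta_\zeta(s)=\Theta(s)+s(\zeta-\theta)/\lambda .
\]
If $\eta$ is small, all the sets $\Theta_\zeta(\overline{\mathbb D})$ lie in one
compact subset of $\cD$. If $\delta$ is small, \eqref{e:k2} gives $|F_1|\le T^C$
on that subset. For a fixed small $s_0>0$ and large $T$, Lemma \ref{l:zero}
gives $|F_1\circ\Theta_\zeta|\le T^C(Cs_0)^n$ on $|s|=s_0$, with $C$ independent
of $s_0$. By the three circles theorem,
\[
|F_1(\zeta)|\le T^C\lambda^{\,n\log(Cs_0)/\log s_0}\le T^C\lambda^{(1-\eps)n}
\]
if $s_0$ is small enough. As $\pi$ is a probability measure in this case, the
upper bound follows.

\medskip\noindent{\it Lower bound in \eqref{e:goal}.} Let $n=(1+\eps)K+O(1)$ be
an integer. Suppose that $f:\cD\to\mathbb D$ is holomorphic and real at real
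points, and that $|f(z)|\le(C|z-a|)^n$. Apply Lemma \ref{l:realize} to a compact
set containing $U$ and a neighbourhood of $a$. For $|\zeta-a|\le\ell$ the
resulting profile satisfies
\[
|F(\zeta)|\le(C\ell)^n+e^{-\beta T}\le e^{-(1+\eps)\gamma T/2+o(T)} .
\]
So $\mu$ is hidden for large $T$, and
\[
\cE\ge T^{-2d}\int_Uf\,d\pi-e^{-cT}.
\]

In case (i), let $\Phi$ attain the maximum defining $G(a,\theta)$, take $n$
even, and put
\[
f(z)=\big(\Phi(z)\,\overline{\Phi(\bar z)}\,\big)^{n/2}.
\]
Then $f=|\Phi|^n\ge0$ at real points. Since $\pi$ converges to the unit mass at
$\theta$, we get $\int_Uf\,d\pi\ge e^{-n(G(a,\theta)+o(1))}$.

In case (ii), put $f(z)=\big(c\sum_i(z_i-a_i)\big)^n$, with $c$ so small that
$|f|<1$ on $\cD$. For $\xi=N_\alpha(a)$ take $n-|\alpha|$ even, and for
$\xi=D(a,T')$ take $n$ even. Recall that $\be Z_1^k\ge(k/e)^{k/2}$ for even $k$,
that an even moment of a Gaussian variable is smallest when it is centred, and
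that $1/T-1/T'\ge1/2T$. In both cases we obtain
\[
\int f\,d\pi\ge\big(c'\sqrt{K/T}\big)^n=\exp\Big\{-\frac n2\log L+O(K)\Big\}.
\]
Since $n=o(T)$, the integral over $U^c$ is $O(e^{-cT})$. This proves
\eqref{e:goal}, and with it the theorem.\done

\section{Arbitrary windows}\label{s:general}

This section contains the proof of Theorem \ref{t:general}. Throughout, $T$ is
large.

Let $X_t$, $t\ge1$, be the configuration of the places where a particle dies at
time $t$. Then $\psi(\cdot,t)$ is obtained by giving the points of $X_t$
independent weights distributed as $Y$. The sequence $(X_t)$ is a Markov chain.
Its kernel $\Gamma$ replaces each point $x$, independently, by $Y$ independent
copies of $x+Z$, which we call its children.

For measures on finite configurations, $*$ denotes the convolution associated
with superposition, $\mathbf 1$ its unit, and $\|\cdot\|$ the total variation
norm. We have $\Gamma(\mathsf P*\mathsf Q)=\Gamma\mathsf P*\Gamma\mathsf Q$. We
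write $\Poi(\lambda)$ for the law of the Poisson process with intensity
$\lambda$. The formula for the Hellinger distance between two such laws gives
\begin{equation}\label{e:hell}
\|\Poi(\lambda)-\Poi(\lambda')\|\le
C\Big(\int(\sqrt\lambda-\sqrt{\lambda'})^2\Big)^{1/2}.
\end{equation}

Let $Q_z$ be the unit cube centred at $z\in\mathbb Z^d$. Choose $k_1<k_2$ in the
support of $Y$, and put $k_0=k_2-k_1$. Let $J$ be a configuration, independent
of everything else, which consists of independent uniform points of $Q_0$, their
number being uniform on $\{0,\dots,k_0-1\}$. Call its law $\mathsf J$. Adding
$J$ removes the congruences that the number of particles may satisfy.

Put $t_0=\lceil(2d+10)\beta^{-1}\log T\rceil$. Let $E_T$ be the event that
$X_{t_0}$ has at least $T^{d+5}$ points, all within distance $2v_*t_0$ of the
origin. Since $N_0>0$ almost surely on $\mathcal S$ (see \cite{an}), and by a
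first moment bound for the positions,
\begin{equation}\label{e:ET}
\bp(\mathcal S\setminus E_T)\to0 .
\end{equation}
Until the proof of Theorem \ref{t:general}, we condition on a value of $X_{t_0}$
for which $E_T$ holds. All bounds are uniform in this value. We denote by
$\mathsf L_t$ the conditional law of $X_t+J$.

\begin{lemma}\label{l:counts}
There is $\kappa_1$ such that, with probability $1-O(T^{-5})$, we have
$X_t(Q_z)\ge T^{-\kappa_1}\rho_t(z)$ for all $1\le t\le T$ and $z\in\mathbb Z^d$
with $\rho_t(z)\ge T^{\kappa_1}$.
\end{lemma}

\noindent{\it Proof of Lemma \ref{l:counts}.} If $\kappa_1$ is large, then
$\rho_t(z)\ge T^{\kappa_1}$ forces $t\ge2t_0$ and $|z|\le v_*t$. Fix
$y\in X_{t_0}$, and put
\[
n=t-t_0,\qquad v=(z-y)/n,\qquad H=m^ne^{-n|v|^2/2}.
\]
We have $|z-y|^2/2n\le|z|^2/2t+7v_*^2t_0$. Hence $H\ge T^{-\kappa_0}\rho_t(z)$,
with $\kappa_0$ independent of $\kappa_1$. Take $\kappa_1\ge\kappa_0+d+2$. Then
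$H\ge1$ and $|v|\le v_*$.

Let $N$ count the descendants of $y$ in $X_t$ that lie in $Q_z$ and whose
ancestral displacements $S_k$ from $y$ satisfy
\[
v\cdot S_k\le k|v|^2+v_*\sqrt d\qquad\text{for all }k\le n .
\]
For a Gaussian random walk, given $S_n$, cyclic symmetry shows that with
probability at least $1/n$ we have $v\cdot(S_k-kS_n/n)\le0$ for all $k\le n$.
Therefore $cHn^{-1-d/2}\le\be N\le CH$.

A point of generation $k$ that obeys the constraint has, by Chernoff's bound, at
most $Cm^{n-k}e^{-(n-k)|v|^2/2}\le CH$ expected descendants in $Q_z$. Sorting
pairs according to their last common ancestor, we get
\[
\be N^2\le\be N+CnH\,m^n\,\bp(y+S_n\in Q_z)\le CnH^2 .
\]
By the Paley--Zygmund inequality, $N\ge cHT^{-1-d/2}$ with probability at least
$cT^{-d-3}$. There are at least $T^{d+5}$ independent ancestors $y$, so they all
fail with probability at most $e^{-cT^2}$. A union bound over $t$ and $z$
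finishes the proof.\done

Put $j=2d+12$. For a given $t<T$ define
\[
n_z=\lfloor\tfrac12T^{-\kappa_1}\rho_t(z)\rfloor,\qquad
\lambda_z=\lfloor T^{-j}n_z\rfloor .
\]
Call $z$ {\it good} if $n_z\ge T^{2j}$, and call a configuration {\it rich} if
it has at least $n_z$ points in $Q_z$ for every good $z$. Let $\cV$ be the union
of the good cubes. Let $\Lambda$ equal $\lambda_z$ on each good cube $Q_z$, and
$0$ off $\cV$. Good sites satisfy $|z|\le v_*t$, and the mass of $\rho_{t+1}$
outside the ball of radius $v_*(t+1)$ is bounded by a power of $T$. Hence there
is $\kappa_2$ such that
\begin{equation}\label{e:Lambda}
\Lambda\ge\max(T^j,T^{-\kappa_2}\rho_{t+1})\ \text{ on }\cV,\qquad
\int_{\cV^c}\rho_{t+1}\le T^{\kappa_2}.
\end{equation}
We fix $t_1=\lceil\kappa_3\log T\rceil>t_0$, with $\kappa_3$ so large that for
$t_1\le t<T$ the set $\cV$ contains the ball of radius $\log T$ about the origin.

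The next lemma finds a Poisson process inside the offspring of a rich
configuration.

\begin{lemma}\label{l:extract}
Let $t_1\le t<T$. For every rich configuration $\omega$ there is a probability
measure $\mathsf R_\omega$, measurable in $\omega$, such that
\[
\|\Gamma\delta_\omega*\mathsf J-\mathsf R_\omega*\Poi(\Lambda)\|\le CT^{-5}.
\]
\end{lemma}

\noindent{\it Proof of Lemma \ref{l:extract}.} For each good $z\ne0$ choose a
lattice neighbour $z'$ that is closer to the origin. Then $n_{z'}\ge n_z$.

Gaussian densities are locally bounded below. We can therefore generate the
offspring of $\omega$ as follows. Each point of $\omega$ in a good cube is
declared {\it free} with a small fixed probability $c_0$, independently.
\begin{itemize}
\item A free point of $Q_z$, $z\ne0$, has one child uniformly distributed in
$Q_z\cup Q_{z'}$, independent of its other children.
\item A free point of $Q_0$ has $k_1$ or $k_2$ children, each case with
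probability $\frac12$, and they are independent and uniform in $Q_0$.
\end{itemize}
Condition on the set of free points, and on all children other than these
uniform ones. Outside an event of probability $O(e^{-T})$, each good cube $Q_z$
contains $n_z'\ge c_0n_z/2$ free points.

The uniform children, together with $J$, are independent uniform points in the
good cubes once their numbers are given. These numbers form the vector
\[
V=\sum_{z\ne0}\big(B_z\mathbf e_z+(n_z'-B_z)\mathbf e_{z'}\big)
+(k_1n_0'+k_0B_0+|J|)\,\mathbf e_0 ,
\]
where the $\mathbf e_z$ are the coordinate vectors and the $B_z$ are independent
binomial variables with parameters $n_z'$ and $\frac12$.

Adding $1$ to $B_z$ changes its law by at most $Cn_z^{-1/2}$ in norm. Adding $1$
to $k_0B_0+|J|$ changes its law by at most $Cn_0^{-1/2}$, because this law is
unimodal. Write
\[
\mathbf e_z=(\mathbf e_z-\mathbf e_{z'})+(\mathbf e_{z'}-\mathbf e_{z''})
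+\dots+\mathbf e_0 ,
\]
a sum of at most $CT$ terms. It follows that the laws of $V$ and $V+\mathbf e_z$
differ by at most $CTn_z^{-1/2}$.

Let $\lambda=(\lambda_z)$, and let $\Pi=(\Pi_z)$ be an independent vector of
independent Poisson variables with means $\lambda_z$. The laws of $V$ and
$V-\lambda+\Pi$ then differ by at most
\[
CT\sum_z\sqrt{\lambda_z/n_z}\le CT^{d+1-j/2}=CT^{-5}.
\]
Also $V_z\ge B_z\ge\lambda_z$ for all good $z$, outside an event of probability
$O(e^{-T})$. We take for $\mathsf R_\omega$ the law of the other children
together with $(V_z-\lambda_z)^+$ uniform points in each good cube $Q_z$.\done

Such a Poisson process hides the correlations between siblings, even for a
perturbation much larger than its own fluctuations.

\begin{lemma}\label{l:poisson}
Let $t_1\le t<T$, and let $\mu\ge0$ be integrable. Then
\begin{equation}\label{e:p1}
\|\Poi(\Lambda)*\Gamma\Poi(\mu)-\Poi(\Lambda+M\mu)\|
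\le C\int_\cV\frac{M\mu}\Lambda+C\int_{\cV^c}M\mu ,
\end{equation}
and
\begin{equation}\label{e:p2}
\|\Poi(\Lambda)*\Gamma\mathsf J-\Poi(\Lambda)\|\le CT^{-5}.
\end{equation}
\end{lemma}

\noindent{\it Proof of Lemma \ref{l:poisson}.} Let $\mathsf T_y$ be the law of
the configuration that consists of the point $y+Z$ if this point lies in $\cV$,
and is empty otherwise. Put
\[
f_y=1_\cV\,p_1(\cdot-y)/\Lambda,\qquad I(y)=\int f_y^2\Lambda .
\]
By Mecke's formula \cite{lp}, for $k=1,2$ the density of
$(\mathsf T_y-\mathbf 1)^{*k}*\Poi(\Lambda)$ with respect to $\Poi(\Lambda)$ is
the $k$-fold compensated Poisson integral of $f_y^{\otimes k}$. Its second
moment is $k!\,I(y)^k$, so
\begin{equation}\label{e:charlier}
\|(\mathsf T_y-\mathbf 1)^{*k}*\Poi(\Lambda)\|\le\sqrt{k!}\,I(y)^{k/2},\qquad k=1,2.
\end{equation}
The expected number of children of $J$ is bounded, they lie in $\cV$ with
probability $1-O(T^{-5})$, and $I(y)\le T^{-j}$. So the case $k=1$ gives
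\eqref{e:p2}.

In \eqref{e:p1}, delete the points outside $\cV$, at the cost of the last term.
The two laws become $e^{\mathsf A}*\Poi(\Lambda)$ and
$e^{\mathsf B}*\Poi(\Lambda)$, where the exponentials are taken for convolution
and
\[
\mathsf A=\int\be(\mathsf T_y^{*Y}-\mathbf 1)\,\mu(y)\,dy,\qquad
\mathsf B=m\int(\mathsf T_y-\mathbf 1)\,\mu(y)\,dy .
\]
We have
$e^{\mathsf A}-e^{\mathsf B}
=\int_0^1e^{s\mathsf A+(1-s)\mathsf B}\,ds*(\mathsf A-\mathsf B)$, and the
integral is a probability measure. The polynomial $x^k-1-k(x-1)$ is the product
of $(x-1)^2$ and a polynomial whose coefficients are nonnegative with sum
$\binom k2$. By \eqref{e:charlier} with $k=2$, and since $p_1\le1$,
\[
\|(\mathsf A-\mathsf B)*\Poi(\Lambda)\|\le\be Y^2\int I(y)\mu(y)\,dy
\le C\int_\cV\frac{M\mu}\Lambda .
\]
This proves \eqref{e:p1}.\done

We can now construct the coupling. It represents the population in two ways: as
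a common part plus a Poisson process of intensity $\mu_T^+$, and as the same
common part plus a Poisson process of intensity $\mu_T^-$.

\begin{prop}\label{p:coupling}
There is $\kappa_4>0$ with the following property. Let $\mu_0=0$ and
$\mu_t=M\mu_{t-1}+\sigma_t$ for $1\le t\le T$, where
\begin{equation}\label{e:small}
|\sigma_t|\le T^{-\kappa_4}\rho_t,\qquad\int\sigma_t^2/\rho_t\le T^{-\kappa_4}.
\end{equation}
Then there is a probability measure $\mathsf C$ such that, for both signs,
\[
\|\mathsf L_T-\mathsf C*\Poi(\mu_T^\pm)\|\le CT^{-3}.
\]
\end{prop}

\noindent{\it Proof of Proposition \ref{p:coupling}.} By \eqref{e:small},
\begin{equation}\label{e:mu}
|\mu_t|\le T^{1-\kappa_4}\rho_t,\qquad M\mu_t^\pm\le T^{1-\kappa_4}\rho_{t+1}.
\end{equation}
We take $\kappa_4$ large in terms of $d,m,\kappa_1,\kappa_2,\kappa_3$. Write
$\mathsf P\preceq_\eps\mathsf Q$ if $\|(\mathsf P-\mathsf Q)^+\|\le\eps$. This
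relation is preserved by Markov kernels, and the errors add when it is iterated.
For $t_1\le t\le T$ we construct sub-probability measures $\mathsf C_t$ such that
\begin{equation}\label{e:ind}
\mathsf C_t*\Poi(\mu_t^\pm)\preceq_{\eps_t}\mathsf L_t,\qquad
\eps_t=C_2\,t\,T^{-5},
\end{equation}
for a large constant $C_2$. We start with $\mathsf C_{t_1}=\mathsf L_{t_1}$. This
is possible because $\int|\mu_{t_1}|\le T^{1-\kappa_4}m^{t_1}\le T^{-5}$.

Suppose that \eqref{e:ind} holds at time $t<T$. Let $\mathsf C_t'$ be the
restriction of $\mathsf C_t$ to rich configurations. It still satisfies
\eqref{e:ind}. By \eqref{e:mu} and Markov's inequality, with probability at
least $\frac12$ a Poisson process of intensity $\mu_t^+$ has at most $n_z$
points in every good cube $Q_z$. Adding such a process to a configuration that
is not rich leaves fewer than $2n_z$ points in some good cube. By Lemma
\ref{l:counts} this event has $\mathsf L_t$-probability $O(T^{-5})$. Hence
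\begin{equation}\label{e:loss}
\|\mathsf C_t\|-\|\mathsf C_t'\|\le2\eps_t+CT^{-5}.
\end{equation}

Apply $\Gamma$ to \eqref{e:ind} for $\mathsf C'_t$, and convolve with
$\mathsf J$. We get
\begin{equation}\label{e:step}
\Gamma\mathsf C_t'*\mathsf J*\Gamma\Poi(\mu_t^\pm)
\preceq_{\eps_t}\mathsf L_{t+1}*\Gamma\mathsf J .
\end{equation}
By Lemmas \ref{l:counts} and \ref{l:extract}, $\mathsf L_{t+1}$ is within
$CT^{-5}$ of a law having $\Poi(\Lambda)$ as a convolution factor. So, by
\eqref{e:p2}, the right side of \eqref{e:step} is within $CT^{-5}$ of
$\mathsf L_{t+1}$.

Put $\mathsf R=\int\mathsf R_\omega\,\mathsf C_t'(d\omega)$. By Lemma
\ref{l:extract}, \eqref{e:p1}, \eqref{e:Lambda} and \eqref{e:mu}, the left side
of \eqref{e:step} is within $CT^{-5}$ of
$\mathsf R*\Poi(\Lambda+M\mu_t^\pm)$. Define
\[
\Lambda'=1_\cV\,(\Lambda+M\mu_t^--\mu_{t+1}^-).
\]
It is nonnegative, by \eqref{e:Lambda} and \eqref{e:mu}. On $\cV$ we have
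\[
\Lambda'+\mu_{t+1}^-=\Lambda+M\mu_t^-,\qquad
\Lambda'+\mu_{t+1}^+=\Lambda+M\mu_t^++\sigma_{t+1},
\]
and $\int_\cV\sigma_{t+1}^2/\Lambda\le T^{\kappa_2-\kappa_4}$. Off $\cV$, each of
the intensities $M\mu_t^\pm$ and $\mu_{t+1}^\pm$ has mass at most
$T^{1+\kappa_2-\kappa_4}$. Therefore \eqref{e:hell} gives
\[
\|\Poi(\Lambda+M\mu_t^\pm)-\Poi(\Lambda')*\Poi(\mu_{t+1}^\pm)\|\le T^{-5}.
\]
Thus $\mathsf C_{t+1}=\mathsf R*\Poi(\Lambda')$ satisfies \eqref{e:ind} at time
$t+1$, provided $C_2$ exceeds the sum of the constants in this step, none of
which depends on $C_2$.

Since $\|\mathsf C_{t+1}\|=\|\mathsf C_t'\|$, summing \eqref{e:loss} gives
$\|\mathsf C_T\|\ge1-CT^{-3}$. Together with \eqref{e:ind}, this shows that
$\mathsf C=\mathsf C_T/\|\mathsf C_T\|$ has the required property.\done

\noindent{\it Proof of Theorem \ref{t:general}.} Write $\cE=\cE_T(A,g)$.

(i) Let $\varphi$ range over the functions that vanish off $A$ and have
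$[\varphi]<\infty$. The expression $\int(g-\varphi)\mu+[\varphi]$ is convex and
continuous in $\varphi$. It is affine and weak-$*$ continuous in the functions
$\sigma_t/\nu_t$, which range over the unit ball of $L^\infty$. Moreover,
$\inf_\varphi([\varphi]-\int\varphi\mu)$ equals $0$ if
$\int_A\mu^2/\rho_T\le1$, and $-\infty$ otherwise. By the minimax theorem
\cite{sion},
\[
\inf_\varphi\Big\{\sup_{\mu\in\cM_T}\int(g-\varphi)\mu+[\varphi]\Big\}=\cE .
\]
Choose $\varphi$ within $[g]$ of the infimum, and let
$\hat\xi=\psi_T(\varphi)+\int(g-\varphi)\rho_T$. The claim follows from
\eqref{e:linear} with $h=g-\varphi$.

(ii) Put $q=T^{-\kappa_4-d-1}$ and $\kappa=\kappa_4+d+2$. Choose $\mu\in\cM_T$,
with sources $\sigma_t$, such that $\int_A\mu^2/\rho_T\le1$ and
$\int g\mu\ge\cE/2$. By the Cauchy--Schwarz inequality, $|\int_Ag\mu|\le[g]$.
Hence, for large $T$,
\[
\delta:=mq\int_{A^c}g\mu\ \ge\ q\cE/4,\qquad\text{and so}\qquad
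[g]\le T^{-\kappa}\cE\le4\delta/T .
\]
Fix an integer $i\ge1$. Take the sources $iq\sigma_t$ for $t<T$, and the source
$-iq\mu1_A$ at time $T$. They satisfy \eqref{e:small} for large $T$, because
$|\mu|\le T\rho_T$ and $\int\nu_t^2/\rho_t\le CT^d$. They produce
$\mu_T=iq\mu1_{A^c}$.

Given a configuration, attach to its points independent weights distributed as
$Y$. Its {\it error} is the weighted sum of $g$, minus the value of the
predictor at the weighted configuration. Let $O$ be the error of a configuration
with law $\mathsf L_T$, and $O_0$ the error of one with the law $\mathsf C$ of
Proposition \ref{p:coupling}.

A Poisson process of intensity $\mu_T^\pm$ has no point in $A$, so adding it
does not change the prediction. It adds to the error an independent variable
$V^\pm$, and
\[
\be V^+-\be V^-=i\delta,\qquad
\mathrm{Var}\,V^\pm=\be Y^2\int g^2\mu_T^\pm\le C[g]^2=o(\delta^2).
\]
By Proposition \ref{p:coupling} and Chebyshev's inequality, conditionally on
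$X_{t_0}$ and uniformly on $E_T$,
\begin{align*}
\bp(|O|\le\delta/4)&\le\bp(|O_0+V^-|\le\delta/4)+o(1)\\
&\le\bp(|O_0+V^+-i\delta|\le\delta/3)+o(1)\\
&\le\bp(|O-i\delta|\le\delta/3)+o(1).
\end{align*}
The last events are disjoint for different $i$. Using $i=1,\dots,k$, we obtain
$\bp(|O|\le\delta/4)\le1/k+o(1)$ for every $k$. So this probability tends to $0$.

Finally, $J$ is empty with probability $1/k_0$, and in that case $O$ is the true
error $\psi_T(g)-\hat\xi$. Since $T^{-\kappa}\cE\le\delta/4$ for large $T$, the
assertion follows from \eqref{e:ET}.\done

\begin{thebibliography}{99}

\bibitem{an} Athreya, K.B. and Ney, P.E. (1972). {\it Branching Processes.}
Springer, Berlin.

\bibitem{biggins} Biggins, J.D. (1992). Uniform convergence of martingales in
the branching random walk. {\it Ann. Probab.} {\bf 20}, 137--151.

\bibitem{chen} Chen, X. (2001). Exact convergence rates for the distribution of
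particles in branching random walks. {\it Ann. Appl. Probab.} {\bf 11},
1242--1262.

\bibitem{dt} Demanet, L. and Townsend, A. (2019). Stable extrapolation of
analytic functions. {\it Found. Comput. Math.} {\bf 19}, 297--331.

\bibitem{des} Derrida, B., Evans, M.R. and Speer, E.R. (1993). Mean field theory
of directed polymers with random complex weights. {\it Comm. Math. Phys.}
{\bf 156}, 221--244.

\bibitem{donoho} Donoho, D.L. (1994). Statistical estimation and optimal
recovery. {\it Ann. Statist.} {\bf 22}, 238--270.

\bibitem{gaoliu} Gao, Z. and Liu, Q. (2021). Asymptotic expansions in the
central limit theorem for a branching Wiener process. {\it Sci. China Math.}
{\bf 64}, 2759--2774.

\bibitem{gk} Gr\"ubel, R. and Kabluchko, Z. (2017). Edgeworth expansions for
profiles of lattice branching random walks. {\it Ann. Inst. H. Poincar\'e
Probab. Statist.} {\bf 53}, 2103--2134.

\bibitem{hrs} Hou, H., Ren, Y.-X. and Song, R. (2023). Asymptotic expansion for
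additive measure of branching Brownian motion. arXiv:2310.18632.

\bibitem{jp} Jarnicki, M. and Pflug, P. (1993). {\it Invariant Distances and
Metrics in Complex Analysis.} De Gruyter, Berlin.

\bibitem{lp} Last, G. and Penrose, M. (2018). {\it Lectures on the Poisson
Process.} Cambridge University Press.

\bibitem{lempert} Lempert, L. (1981). La m\'etrique de Kobayashi et la
repr\'esentation des domaines sur la boule. {\it Bull. Soc. Math. France}
{\bf 109}, 427--474.

\bibitem{mcdonald} McDonald, D.R. (1979). On local limit theorem for
integer-valued random variables. {\it Theory Probab. Appl.} {\bf 24}, 613--619.

\bibitem{range} Range, R.M. (1986). {\it Holomorphic Functions and Integral
Representations in Several Complex Variables.} Springer, New York.

\bibitem{revesz} R\'ev\'esz, P. (2004). A prediction problem of the branching
random walk. {\it J. Appl. Probab.} {\bf 41A}, 25--31.

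\bibitem{rrs} R\'ev\'esz, P., Rosen, J. and Shi, Z. (2005). Large-time
asymptotics for the density of a branching Wiener process. {\it J. Appl.
Probab.} {\bf 42}, 1081--1094.

\bibitem{sion} Sion, M. (1958). On general minimax theorems. {\it Pacific J.
Math.} {\bf 8}, 171--176.

\end{thebibliography}

\end{document}
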